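\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cb}{\mathcal{C}^\bullet}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Imm}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
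\numberwithin{equation}{section}

\begin{document}

\title{$A_n$-equivalence and rigidity for Demushkin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two Demushkin groups and any $n$, we decide whether the minimal models of their mod~$p$ cochain algebras can be chosen to agree up to the operation $m_n$.
The difficult case is that of pro-$2$ groups with invariant $q=2$.
There the standard relations differ in degree $2^f$, but the cochain algebras first differ at $m_{2^{f+1}}$.
It follows that a Demushkin group is determined by its associative cochain algebra, and by its completed group algebra over $\F_p$.
We prove the same rigidity within the class of pro-$p$ groups of elementary type.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime and let $G$ be a profinite group, for instance the absolute Galois group $G_K$ of a field $K$.
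The differential graded algebra $\Cb(G,\F_p)$ of continuous cochains has a minimal $A_\infty$-model, which consists of the cohomology ring together with higher products $m_3,m_4,\dots$.
It is called \emph{$A_n$-formal} if one can arrange that $m_3=\dots=m_n=0$.
Hopkins and Wickelgren \cite{HW} asked whether Galois cochain algebras are formal, and Positselski \cite{Po} showed that this can fail for local fields.
P\'al and Quick proved in \cite{PQ2} that all pro-$2$ Demushkin groups are $A_3$-formal, after treating odd primes in \cite{PQ1}.
In \cite{PQ3} they located the first obstruction to formality for every Demushkin group.
For a pro-$2$ Demushkin group with at least three generators it is always $m_4$.

Once the first obstruction has appeared, formality says nothing more about the higher products.
In this paper we classify the cochain algebras of Demushkin groups at every order.

\subsection{Demushkin groups and the main results}

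A pro-$p$ group $G$ is a \emph{Demushkin group} if $H^1(G,\F_p)$ has finite dimension $d$, called the rank, $H^2(G,\F_p)$ is a line, and the cup product on $H^1$ is non-degenerate.
Apart from $\Z/2$ these groups are infinite.
They have $G^{\mathrm{ab}}\cong\Z_p/q\times\Z_p^{d-1}$, where $q$ is $0$ or a power of $p$.
They also carry a canonical orientation $\theta\colon G\to\Z_p^\times$, and they are classified by $d$ and $\Imm\theta$; see Section~\ref{sec:dem}.

\begin{definition}
Let $n\ge2$.
Two differential graded algebras are \emph{$A_n$-equivalent} if they have minimal models $(H,\{m_i\})$ and $(H',\{m_i'\})$ for which some graded isomorphism $H\to H'$ carries $m_i$ to $m_i'$ for all $i\le n$.
\end{definition}

Thus $A_2$-equivalence is isomorphism of cohomology rings, and $A_n$-formality is $A_n$-equivalence to the cohomology ring.
Groups of different rank are not even $A_2$-equivalent.
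The following theorem settles all remaining pairs.

\begin{theorem}\label{thm:main}
Let $G$ and $G'$ be non-isomorphic infinite pro-$p$ Demushkin groups of the same rank, with invariants $q,q'$ and orientations $\theta,\theta'$.
Let $f\ge1$ be the largest integer such that $\Imm\theta$ and $\Imm\theta'$ have the same image in $(\Z/p^f)^\times$.
Then $\Cb(G,\F_p)$ and $\Cb(G',\F_p)$ are $A_n$-equivalent if and only if
\[
n<\begin{cases}2^{f+1}&\text{if }q=q'=2,\\ p^f&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular, the cochain algebra of a pro-$2$ Demushkin group with $q=2$ agrees with that of a non-orientable surface group at least up to $m_7$.
We explain in Remark~\ref{rem:A3} how the theorem of \cite{PQ2} follows.
Letting $n$ grow, we obtain a rigidity statement.

\begin{corollary}\label{cor:rigid}
Let $G$ be a pro-$p$ Demushkin group and let $G'$ be any pro-$p$ group.
The following are equivalent:
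\begin{enumerate}
\item $\Cb(G,\F_p)$ and $\Cb(G',\F_p)$ are quasi-isomorphic differential graded algebras;
\item $\F_p[[G]]\cong\F_p[[G']]$ as topological algebras;
\item $G\cong G'$.
\end{enumerate}
\end{corollary}

\begin{example}
Let $K/\Q_p$ be finite with $\mu_p\subset K$.
The maximal pro-$p$ quotient $G_K(p)$ is a Demushkin group of rank $[K:\Q_p]+2$, its orientation is the cyclotomic character, and inflation to $G_K$ is a quasi-isomorphism \cite[Section 7.5]{NSW}.
So the quasi-isomorphism type of $\Cb(G_K,\F_p)$ records exactly the degree $[K:\Q_p]$ and the field $K\cap\Q_p(\mu_{p^\infty})$.
For instance, the mod~$2$ cochain algebras of $\Q_2(\sqrt2)$, $\Q_2(\sqrt{-2})$ and $\Q_2(\sqrt5)$ are all $A_7$-equivalent, and no two of them are $A_8$-equivalent.
\end{example}

Our second theorem concerns the pairs $(G,\theta)$ of elementary type, whose definition is recalled in Section~\ref{sec:ET}.
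Efrat's conjecture (see \cite{Efrat,MPQT}) predicts that they include every finitely generated group $G_K(p)$ with $\mu_p\subset K$.
We write $G_{(n)}$ for the $p$-Zassenhaus filtration.

\begin{theorem}\label{thm:ET}
Let $(G,\theta)$ and $(G',\theta')$ be of elementary type.
\begin{enumerate}
\item The algebras $\Cb(G,\F_p)$ and $\Cb(G',\F_p)$ are quasi-isomorphic if and only if $G\cong G'$.
\item Suppose that $p$ is odd, or that $\theta$ and $\theta'$ take values in $1+4\Z_2$.
Then these algebras are $A_n$-equivalent if and only if $G/G_{(n+1)}\cong G'/G'_{(n+1)}$.
\end{enumerate}
\end{theorem}

Two questions are left open.
When $p=2$ and an orientation is non-trivial modulo~$4$, we find the exact order of separation only for Demushkin groups.
Also, in Theorem~\ref{thm:ET}, unlike in Corollary~\ref{cor:rigid}, both groups are assumed to lie in the class.

\subsection{Relation to the work of P\'al and Quick}

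The closest earlier work is \cite{PQ3}.
It compares the cochain algebra of a Demushkin or elementary type group with its cohomology ring, by means of truncations of $\F_p[[G]]$.
Our Proposition~\ref{prop:dictionary} is the version for two algebras of \cite[Theorem 1.1]{PQ3}, which in turn refines a result of \cite{Po}.
Cyclic words and retractions are also used in \cite{PQ3}.

The case $q\ne q'$ of Theorem~\ref{thm:main} is easy.
The case of rank two follows from \cite[Theorem 1.2]{PQ3}, because the Klein bottle group is formal; we include a short proof, as we need its key lemma again.
The new case is $q=q'=2$ and $d\ge3$.
There all groups of a given rank have the same cohomology ring, the same abelianisation and the same first obstruction.

It is also shown in \cite{PQ3} that the $E_2$-structure on cochains determines an arbitrary pro-$p$ group.
Corollary~\ref{cor:rigid} and Theorem~\ref{thm:ET} need only the associative structure.
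This cannot suffice for all groups, since there are non-isomorphic finite $2$-groups with isomorphic group algebras over $\F_2$ \cite{GMR}.

\subsection{Outline of the proof}

The question is when two relations in a free power series algebra generate the same ideal, up to a change of variables and up to a given degree.
Put $N=2^f$.
For $q=2$ the relation can be written as $r=y^Ns_1^2\cdots s_d^2$.
We first remove the factor $y^N$ modulo degree $2N$ by successive substitutions.
The only possible error is a square of degree $2N-2$, and a commutator identity makes it vanish.

To show that $y^N$ cannot be removed in degree $2N$, we use $2\times2$ matrices.
The trace of $r-1$ is an invariant of the algebra, up to a controlled error.
Its second variation shows that a dihedral representation of one group is nearly dihedral for the other group too, in the sense that the $s_i$ have small trace.
The determinant of $r$ then detects $y$.

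\subsection{Contents}

Section~\ref{sec:models} translates $A_n$-equivalence into a statement about group algebras, and Section~\ref{sec:dem} provides presentations of Demushkin groups.
Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two bounds in Theorem~\ref{thm:main}.
Section~\ref{sec:ET} treats groups of elementary type.

\section{Minimal models and completed group algebras}\label{sec:models}

Ideals in complete algebras are understood to be closed, and homomorphisms and derivations to be continuous.
For a complete local $\F_p$-algebra $\La$ with maximal ideal $I$, we put
\[
\La[n]=\La/I^{n+1},\qquad \La[\infty]=\La,\qquad V=I/I^2,\qquad R=\ker(V\ot V\to I^2/I^3).
\]
For a finitely generated pro-$p$ group $G$ we put $\La_G=\F_p[[G]]$, and we write $\bar g\in V$ for the class of $g-1$.
If $G$ is free on $s_1,\dots,s_d$, then $\La_G=\F_p\dl S_1,\dots,S_d\dr$ with $S_i=s_i-1$.
In general, $R$ is spanned by the quadratic parts of the series $r-1$, where $r$ runs over the relations of a minimal presentation.

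\subsection{A criterion for $A_n$-equivalence}

Let $\Cb$ be a non-negatively graded differential graded algebra with $\mathcal C^0=\F_p$ and with finite-dimensional cohomology in each degree.
Choose a strictly unital minimal model $(\Hb,\{m_i\})$; see \cite{Keller}.
The dual of its bar construction is the completed tensor algebra $D$ on the spaces $W_h=(H^{h+1})^*$, placed in homological degree $h\ge0$.
Its differential is $\partial=\partial_2+\partial_3+\cdots$, where $\partial_i\colon W\to W^{\ot i}$ is dual to $m_i$.
Isomorphisms of minimal models correspond to isomorphisms of these complete differential graded algebras.
Hence $\La(\Cb)=H_0(D)$ depends only on the quasi-isomorphism type of $\Cb$.

The normalised cochains of a pro-$p$ group $G$ form the cobar construction of the conilpotent coalgebra of continuous functions $G\to\F_p$.
By bar--cobar duality (see \cite{Po}) we therefore have
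\begin{equation}\label{eq:bar}
\La(\Cb(G,\F_p))\cong\La_G .
\end{equation}

\begin{proposition}\label{prop:dictionary}
Let $\Cb$ and $\mathcal C'^{\bullet}$ be as above, and let $2\le n<\infty$.
If they are $A_n$-equivalent, then $\La(\Cb)[n]\cong\La(\mathcal C'^\bullet)[n]$.
The converse holds if both cohomology algebras are Koszul.
\end{proposition}

\begin{proof}
The algebra $\La(\Cb)[n]$ depends only on $\partial_2,\dots,\partial_n$, which gives the first claim.

For the converse, lift the given isomorphism to an isomorphism $\phi\colon D_0'\to D_0$.
Its linear part carries $R'=\partial_2'W_1'$ to $R=\partial_2W_1$, so it induces an isomorphism of the quadratic cohomology algebras.
We may thus assume that $W'=W$, that $\partial_2'=\partial_2$, and that $\phi$ is the identity modulo $\mm^2$, where $\mm$ is the ideal generated by $W$.
By induction on $h$ we define $\phi$ on $W_h$ so that
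\begin{equation}\label{eq:extend}
\phi(\xi)\equiv\xi\pmod{\mm^2},\qquad \partial\phi(\xi)\equiv\phi(\partial'\xi)\pmod{\mm^{n+1}}\qquad(\xi\in W_h).
\end{equation}

For $h=1$, the hypothesis gives $z$ with $\phi(\partial'\xi)\equiv\partial z$ modulo $\mm^{n+1}$.
Since $\partial_2$ is injective on $W_1$, the linear part of $z$ is $\xi$, and we put $\phi(\xi)=z$.

For $h\ge2$, put $u=\phi(\partial'\xi)$.
As $\partial'\xi$ is a sum of words of length at least two in earlier generators, \eqref{eq:extend} gives $\partial u\in\mm^{n+2}$.
Start with $z=\xi$, so that $u-\partial z\in\mm^3$.
If $u-\partial z\in\mm^l$ with $3\le l\le n$, then its part of length $l$ is a $\partial_2$-cycle of positive homological degree.
By Koszulity it is the $\partial_2$-boundary of an element of length $l-1$, which we add to $z$.
Eventually $u\equiv\partial z$ modulo $\mm^{n+1}$, and we put $\phi(\xi)=z$.

Now $\phi$ is an automorphism, and $\phi^{-1}\partial\phi$ defines a minimal model of $\Cb$ whose operations agree with $m_i'$ for $i\le n$.
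\end{proof}

By \cite[Theorem A]{MPQT}, all groups of elementary type, and in particular all Demushkin groups, have Koszul cohomology.
For these groups, $A_n$-equivalence is thus the same as isomorphism of the algebras $\La_G[n]$.

\subsection{The abelianisation}

Let $Q=Q(n)$ be the smallest power of $p$ that exceeds $n$, with $Q(\infty)=0$.

\begin{lemma}\label{lem:ab}
The algebra $\La_G[n]$ determines $G^{\mathrm{ab}}\ot\Z_p/Q$.
\end{lemma}

\begin{proof}
Let $G$ have rank $d$, and let $q_1,\dots,q_l$ be the orders of the finite cyclic factors of $G^{\mathrm{ab}}$.
The largest commutative quotient of $\La_G[n]$ has Hilbert series $\prod_i(1-\tau^{q_i})/(1-\tau)^d$ modulo $\tau^{n+1}$.
This determines $d$ and those $q_i$ that are at most $n$.
\end{proof}

\section{Demushkin groups and their orientations}\label{sec:dem}

\subsection{The classification}

The closed subgroups of $\Z_2^\times$ not contained in $1+4\Z_2$ are
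\[
U_f^\pm=\{\pm1\}\times(1+2^f\Z_2)\quad(2\le f\le\infty),\qquad
U_f^-=\overline{\langle-1+2^f\rangle}\quad(2\le f<\infty),
\]
where $2^\infty=0$.
We call $f$ the \emph{level}.
It is the minimum of $v_2(\lambda+1)$ over the elements $\lambda\equiv3\pmod 4$ of the subgroup.
We write $(x,y)=x^{-1}y^{-1}xy$ in groups and $[u,v]=uv-vu$ in algebras.

\begin{theorem}[Demushkin, Serre, Labute; see \cite{Labute}]\label{thm:labute}
Let $G=F/(r)$ be a minimal presentation of an infinite Demushkin group.
There is a unique character $\theta\colon G\to\Z_p^\times$ such that every crossed homomorphism $F\to\Z_p(\theta)$ vanishes on $r$.
The rank $d$ and the group $\Imm\theta$ determine $G$.
\begin{enumerate}
\item If $q\ne2$, then $d$ is even and one can take $r=x_1^q(x_1,x_2)\cdots(x_{d-1},x_d)$.
Here $\theta(x_2)=(1-q)^{-1}$, and $\theta(x_i)=1$ for $i\neq2$.
\item If $q=2$, then $\Imm\theta$ is $U_\infty^\pm$, or $U_f^\pm$ with $f<\infty$ and $d\ge3$, or $U_f^-$ with $d$ even.
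\end{enumerate}
\end{theorem}

The groups of rank two are the groups $\Gamma_\lambda=\langle x,g\mid gxg^{-1}=x^\lambda\rangle$ with $\lambda\in1+p\Z_p$, and their orientation is $\theta(x)=1$, $\theta(g)=\lambda$.
We shall also use that $\gr\La_G$ is the quadratic algebra on $V$ with relation space $R$, for every Demushkin group $G$ \cite[Theorem C]{MPQT}.

\subsection{Presentations for $q=2$}

Fix $d\ge2$.
For $N=2^f$ with $2\le f<\infty$ and an even integer $0\le j\le d$, put
\begin{equation}\label{eq:pres}
G(j,f)=\langle s_1,\dots,s_d\mid r=1\rangle,\qquad r=y^Ns_1^2\cdots s_d^2,\qquad y=s_1\cdots s_j .
\end{equation}
The group $G(0)=G(0,f)$ is the pro-$2$ completion of a non-orientable surface group.
The quadratic part of $r-1$ is $\omega=\sum_iS_i^2$, so all these groups are Demushkin groups with $q=2$.

\begin{lemma}\label{lem:pres}
The orientation of $G(j,f)$ satisfies $\theta(s_i)\equiv-1\pmod4$ for all $i$.
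Its image is $U_\infty^\pm$ if $j=0$, is $U_f^\pm$ if $0<j<d$, and is $U_f^-$ if $j=d$.
Hence every infinite Demushkin group with $q=2$ is of the form $G(0)$, $G(2,f)$ or $G(d,f)$.
\end{lemma}

\begin{proof}
Put $\Sigma=1+\theta(y)+\dots+\theta(y)^{N-1}=\prod_{l<f}(1+\theta(y)^{2^l})$.
A crossed homomorphism $c$ satisfies
\[
c(r)=\Sigma\sum_{i\le j}\theta(s_1\cdots s_{i-1})c(s_i)+\theta(y)^N\sum_{i\le d}\theta(s_1\cdots s_{i-1})^2(1+\theta(s_i))c(s_i).
\]
The values $c(s_i)$ are arbitrary.
So $\theta(s_i)=-1$ for $i>j$, and $1+\theta(s_i)$ is a unit multiple of $\Sigma$ for $i\le j$.
As $4$ divides $\Sigma$, all $\theta(s_i)$ are $-1$ modulo~$4$.
Since $j$ is even, $\theta(y)\equiv1\pmod4$, and so $v_2(\Sigma)=f$.
Thus $\theta(s_i)$ generates $U_f^-$ for each $i\le j$.
The last assertion follows from Theorem~\ref{thm:labute}.
\end{proof}

Define $w\in V^*$ by $w(S_i)=1$ for all $i$, and put $\nu=\sum_iS_i\in V$.
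Both are determined by the tensor $\omega$, since
\begin{equation}\label{eq:wu}
(\chi\ot\chi)(\omega)=(w\ot\chi)(\omega)=\chi(\nu)\qquad\text{for all }\chi\in V^*.
\end{equation}

\section{Agreement below degree $2^{f+1}$}\label{sec:lower}

In this section and the next, $p=2$ and $N=2^f\ge4$.
We let $T=\F_2\dl S_1,\dots,S_d\dr$, with maximal ideal $I$.
Here we establish the positive half of Theorem~\ref{thm:main} for $q=2$.

\begin{theorem}\label{thm:lower}
Let $r$ be as in \eqref{eq:pres} and let $r_\infty=s_1^2\cdots s_d^2$.
There is an automorphism $\phi$ of $T$ with $\phi(r_\infty)\equiv r\pmod{I^{2N}}$.
Consequently $\La_{G(j,f)}[2N-1]\cong\La_{G(0)}[2N-1]$.
\end{theorem}

\subsection{A commutator identity}

We write $|h|$ for the class of $h\in T$ modulo the closed span of the commutators.
These classes are formal sums of cyclic words.
The rule $|h|\mapsto|h^2|$ is well defined and additive, because $(u+v)^2=u^2+v^2+[u,v]$ and
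\begin{equation}\label{eq:sq}
[u,v]^2=[u,vuv]+[uv,vu].
\end{equation}
For a word $u=S_{i_1}\cdots S_{i_m}$ and any $v$ we have
\begin{equation}\label{eq:tele}
[u,v]=\sum_{l=1}^m\,[S_{i_l},\,S_{i_{l+1}}\cdots S_{i_m}\,v\,S_{i_1}\cdots S_{i_{l-1}}].
\end{equation}
So every homogeneous $h$ with $|h|=0$ has the form $\sum_i[S_i,a_i]$.

\begin{lemma}\label{lem:comm}
Put $c_N=(S_1+\dots+S_j)^N+S_1^N+\dots+S_j^N$.
There are homogeneous elements $a_i$ of degree $N-1$ with $c_N=\sum_i[S_i,a_i]$ and $|\sum_ia_i|=0$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation of $\F_2\langle S_1,\dots,S_d\rangle$ with $\partial S_i=1$ for all $i$.
Its kernel $B$ is a graded subalgebra that contains the square of every linear form.
Let $L$ be the span of the commutators $[u,v]$ in which $u\in B$ and $v$ is either in $B$ or a linear form.
Then $L$ is a graded subspace of $B$.

We claim that $L$ is closed under squaring.
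Since $[B,B]\subset L\subset B$, it suffices to consider a single commutator $[u,v]$.
For $v\in B$ the claim follows from \eqref{eq:sq}.
For linear $v$ it follows from
\[
[u,v]^2=[u[u,v],\,v]+[u,\,uv^2].
\]

Now $c_2=\sum_{i<l\le j}[S_i+S_l,S_i]$ lies in $L$.
For every power $M\ge2$ of $2$, the summands of $c_M$ lie in $B$, so $c_{2M}\equiv c_M^2$ modulo $[B,B]$.
By induction, $c_N\in L$.

Finally, \eqref{eq:tele} writes $[u,v]$ as $\sum_i[S_i,a_i]$ with $|\sum_ia_i|=|(\partial u)v|$.
This class vanishes for $u\in B$.
\end{proof}

\subsection{Construction of the automorphism}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For an automorphism $\phi$ that is the identity on $I/I^2$, put $\eta(\phi)=\phi(r_\infty)r^{-1}-1$.
Call $\phi$ \emph{admissible} if $\eta(\phi)\in I^N$ and $|\eta(\phi)|\in|I^{2N}|$.
Write $g_i=s_1^2\cdots s_{i-1}^2$ and $Y=y-1$.

Let $\phi_0$ send $s_i$ to $s_i^{1+N/2}$ for $i\le j$ and fix the other generators.
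Then
\[
\eta(\phi_0)\equiv Y^N+\sum_{i\le j}g_iS_i^Ng_i^{-1}\pmod{I^{2N}}.
\]
The right-hand side has cyclic class $|(Y+\sum_{i\le j}S_i)^N|$, and $Y+\sum_{i\le j}S_i\in I^2$.
So $\phi_0$ is admissible, and the part of degree $N$ of $\eta(\phi_0)$ is $c_N$.

We now improve $\phi_0$ one degree at a time.
Suppose that $\phi$ is admissible and that $\eta(\phi)\in I^m$, where $N\le m<2N$ and $\phi=\phi_0$ if $m=N$.
Write the part of degree $m$ of $\eta(\phi)$ as $\sum_i[S_i,a_i]$, with $a_i$ homogeneous of degree $m-1$.
If $m=N$, choose the $a_i$ as in Lemma~\ref{lem:comm}.
Define $\psi$ by $\psi(S_i)=S_i+a_i$.
Since $\psi(s_i^2)=s_i^2+[S_i,a_i]+a_i^2$ and $s_i^2\equiv1\pmod{I^2}$, the element $\eta'=\psi(r_\infty)r_\infty^{-1}-1$ satisfies
\[
\eta'\equiv\sum_ig_i[S_i,a_i]s_i^{-2}g_i^{-1}+\sum_ia_i^2\pmod{I^{2N}}.
\]
The first sum has cyclic class zero, as $s_i$ commutes with $S_i$.
The second sum lies in $I^{2N}$ if $m>N$, and has cyclic class $|(\sum_ia_i)^2|=0$ if $m=N$.
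Thus $|\eta'|\in|I^{2N}|$.
Moreover $\eta'\equiv\eta(\phi)\pmod{I^{m+1}}$.

From $1+\eta(\phi\psi)=\phi(1+\eta')(1+\eta(\phi))$ we get $\eta(\phi\psi)\equiv\phi(\eta')+\eta(\phi)$ modulo $I^{2N}$.
Hence $\phi\psi$ is admissible and $\eta(\phi\psi)\in I^{m+1}$.
After $N$ steps the defect lies in $I^{2N}$.
\end{proof}

\begin{remark}\label{rem:A3}
By Theorem~\ref{thm:main}, every infinite pro-$2$ Demushkin group is $A_3$-equivalent to a surface group.
The relation $r_\infty-1=\prod_i(1+S_i^2)-1$ has no cubic term.
The orientable relation has cubic term $\sum_i(X_{2i-1}+X_{2i})[X_{2i-1},X_{2i}]$, where $X_i=x_i-1$.
This has cyclic class zero, so by \eqref{eq:tele} it is removed by adding quadratic terms to the $X_i$.
Proposition~\ref{prop:dictionary}, applied to the cochain algebra and its cohomology, now gives the $A_3$-formality theorem of \cite{PQ2}.
\end{remark}

\section{The obstruction in degree $2^{f+1}$}\label{sec:upper}

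We now show that Theorem~\ref{thm:lower} is optimal, and that the two families of level $f$ are separated in the same degree.

\begin{theorem}\label{thm:upper}
Let $G$ and $G'$ be groups of the form \eqref{eq:pres}, with the same $d$ and $f$ and with parameters $j$ and $j'$.
Suppose that $j=0<j'$, or that $0<j'<j=d$.
Then $\La_G[2N]\not\cong\La_{G'}[2N]$.
\end{theorem}

\subsection{A ring of $2\times2$ matrices}

Let $\Oh\subset M_2(\F_2[[t]])$ be the ring of matrices whose lower left entry is divisible by $t$.
Put
\[
E_0=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
E_1=\begin{pmatrix}0&0\\t&0\end{pmatrix},\qquad
\pi=E_0+E_1,\qquad
e=\begin{pmatrix}1&t^{-1}\\1&0\end{pmatrix}.
\]
We identify scalars with scalar matrices.
The radical of $\Oh$ is $\pp=\pi\Oh=\Oh\pi$.
We have $\pi^2=t$ and $e\in\pp^{-1}$.
If $u\in\pp^n$, then $\tr u\in\pp^n$ and $\det u\in\pp^{2n}$; if $u\in\pp$, then $\tr u\in\pp^2$.
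A scalar whose square lies in $\pp^{2N+1}$ lies in $\pp^{N+1}$.
We shall often use the identities
\[
u^2=(\tr u)u+\det u,\qquad \det(1+u)=1+\tr u+\det u .
\]
The elements $\sigma_i=1+E_i$ are involutions in the pro-$2$ group $1+\pp$, and a direct calculation gives
\begin{equation}\label{eq:e}
\sigma_i^{-1}e\,\sigma_i=e+1\qquad(i=0,1).
\end{equation}

\subsection{Groups of rank two}

\begin{lemma}\label{lem:dihedral}
Let $\lambda\in\Z_2$ satisfy $v_2(\lambda+1)=f$.
There are no $x,g\in1+\pp$ with $x\equiv1+\pi\pmod{\pp^2}$ and $gxg^{-1}\equiv x^\lambda\pmod{\pp^{2N+1}}$.
\end{lemma}

\begin{proof}
Suppose that they exist, and put $X=x-1$.
Since $v_2(\lambda-1)=1$, taking determinants gives $(\det x)^2\equiv1\pmod{\pp^{2N+1}}$.
So $\det x\equiv1\pmod{\pp^{N+1}}$.
In particular $\tr x=\tr X\equiv\det X\equiv t\pmod{\pp^3}$.

Repeated squaring shows that $X^N=\beta+(\tr X)^{N-1}X$ for a scalar $\beta$.
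Thus $X^N\equiv\beta\pmod{\pp^{2N-1}}$, and $\beta\notin\pp^{N+1}$.
It follows that $x^\lambda\equiv(1+\beta)x^{-1}\pmod{\pp^{2N-1}}$.
Taking traces, we get
\[
\tr x\equiv(1+\beta)\tr x/\det x\pmod{\pp^{2N-1}}.
\]
Dividing by $\tr x$ gives $\det x\equiv1+\beta\pmod{\pp^{2N-3}}$.
As $2N-3\ge N+1$, this forces $\beta\in\pp^{N+1}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $d=2$]
Here $G=G(0)$ and $G'\cong\Gamma_\lambda$ with $\lambda=-1+N$.
The assignment $s_1\mapsto\sigma_0$, $s_2\mapsto\sigma_1$ defines a homomorphism $\La_G\to\Oh$ that sends $\nu$ to $\pi$ modulo $\pp^2$.
The quadratic relation of $\Gamma_\lambda$ is $[\bar g,\bar x]+\bar x^2$.
So by \eqref{eq:wu}, an isomorphism $\La_{G'}[2N]\to\La_G[2N]$ sends $\bar x$ to $\nu$.
The composite $\La_{G'}\to\Oh/\pp^{2N+1}$ contradicts Lemma~\ref{lem:dihedral}.
\end{proof}

\subsection{The cyclic class of the relation}

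From now on let $d\ge3$, and suppose that $\La_G[2N]\cong\La_{G'}[2N]$.
We lift this isomorphism to the free power series algebras and use it to identify them.
Thus $T$ has two systems of generators, $s_i=1+S_i$ and $s_i'=1+S_i'$.
Let $r$ and $r'$ be the two relations, put $\rho=r-1$ and $\rho'=r'-1$, and let $J=(\rho)$ and $J'=(\rho')$.
Then
\begin{equation}\label{eq:ideals}
J+I^{2N+1}=J'+I^{2N+1}.
\end{equation}
In particular $\rho$ and $\rho'$ have the same quadratic part $\omega$.
By \eqref{eq:wu}, the two systems of generators define the same $w$ and the same $\nu$.

\begin{lemma}\label{lem:centre}
The centre of $\gr\La_{G'}=\F_2\langle S_1',\dots,S_d'\rangle/(\omega)$ is $\F_2$.
\end{lemma}

\begin{proof}
Put $P_1=S_1'+S_2'$, $P_2=S_2'+S_3'$, $P_3=S_1'+S_2'+S_3'$, and $P_i=S_i'$ for $i>3$.
Then $\omega=P_1P_2+P_2P_1+\sum_{i\ge3}P_i^2$.
The leading word $P_1P_2$ does not overlap itself, so the words that avoid it form a basis \cite{Bergman}.
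Multiplication by $P_3$ on either side preserves this set of words.
Hence a homogeneous element that commutes with $P_3$ is a multiple of some $P_3^m$.
For $m\ge1$ this does not commute with $P_1$.
\end{proof}

The next result is a truncated form of the principle that a Calabi--Yau structure is unique when the centre is trivial; compare \cite{KS}.

\begin{proposition}\label{prop:cyclic}
We have $|\rho|-|\rho'|\in|J'^2+I^{2N+1}|$.
\end{proposition}

\begin{proof}
By \eqref{eq:ideals} we can write $\rho\equiv\sum_lu_l\rho'v_l\pmod{I^{2N+1}}$.
Then $|\rho|\equiv|\rho'z|$ modulo $|I^{2N+1}|$, where $z=\sum_lv_lu_l\in1+I$.
It suffices to prove that $z-1\in J'+I^{2N-1}$.

Let $\delta_i\colon T\to T\hat\ot T$ be the derivation, for the outer bimodule structure, that sends $S_i'$ to $1\ot1$ and the other $S_l'$ to $0$.
If $\delta_ih=\sum h_{(1)}\ot h_{(2)}$, put $D_ih=\sum h_{(2)}h_{(1)}$.
This is the cyclic derivative.
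It satisfies
\begin{equation}\label{eq:leibniz}
D_i(hk)=\sum h_{(2)}kh_{(1)}+\sum k_{(2)}hk_{(1)} .
\end{equation}
So it vanishes on commutators, and it maps $J'^2$ into $J'$.
It also maps $I^{m+1}$ into $I^m$.

We claim that $D_i\rho\in J$.
The relation $r$ is a positive word in the $s_l$.
An occurrence $r=usv$ of a letter $s$ contributes $\sum s_{(2)}vus_{(1)}$ to $D_ir$, and $vu\equiv s^{-1}\pmod J$.
Each letter occurs an even number of times, so the contributions cancel modulo $J$.
In the same way $D_i\rho'\in J'$.
With \eqref{eq:ideals} we conclude that
\[
D_i(\rho'(z-1))\in J'+I^{2N}.
\]

Suppose that $z-1\equiv\tilde z\pmod{J'}$, with $\tilde z\in I^m$ and $1\le m\le2N-2$.
By \eqref{eq:leibniz} and the form of $\omega$,
\[
D_i(\rho'(z-1))\equiv[S_i',\tilde z]\pmod{J'+I^{m+2}}.
\]
Hence $[S_i',\tilde z]\in J'+I^{m+2}$ for all $i$.
By Lemma~\ref{lem:centre}, $\tilde z\in J'+I^{m+1}$.
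Induction on $m$ finishes the proof.
\end{proof}

\subsection{Groups of rank at least three}

Let $y=s_1\cdots s_j$ and $y'=s_1'\cdots s_{j'}'$.
If $j=0$, then $\bar y=0\ne\bar y'$.
If $0<j'<j=d$, then $\bar y=\nu$ and $\bar y'\notin\{0,\nu\}$.
In both cases there is a linear form $c\in V^*$ with
\[
c(\bar y)=0,\qquad c(\bar y')=1 .
\]
Choose integers $n_i\equiv c(S_i)\pmod2$ with $n_1-n_2+\dots-n_j=0$.
Define $\mu\colon T\to\Oh$ by $\mu(s_i)=(\sigma_0\sigma_1)^{n_i}\sigma_0$.
These elements are reflections in a dihedral group, and $\mu(y)=1$.
Therefore
\begin{equation}\label{eq:mu}
\mu(r)=1,\qquad \mu(r')\equiv1\pmod{\pp^{2N+1}}.
\end{equation}
The map $V\to\pp/\pp^2$ induced by $\mu$ is $v\mapsto w(v)E_0+c(v)\pi$.
In particular,
\begin{equation}\label{eq:linear}
\mu(S_i')\equiv E_{c(S_i')}\pmod{\pp^2}.
\end{equation}

\begin{proposition}\label{prop:trace}
We have $\tr\mu(s_i')\in\pp^{N+1}$ for all $i$.
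\end{proposition}

\begin{proof}
Fix $i$.
Define $\mu_\ep\colon T\to\Oh[\ep]/(\ep^3)$ by $\mu_\ep(S_i')=(1+\ep)\mu(S_i')$ and $\mu_\ep(S_l')=\mu(S_l')$ for $l\ne i$.
Write $\mu_\ep(h)=h_0+h_1\ep+h_2\ep^2$.
If $h\in I^m$, then all three coefficients lie in $\pp^m$.

\emph{Step 1: the first variation is small.}
None of the elements $\mu_\ep(s_l'^2)$ has a term linear in $\ep$.
Put $Y=y'-1$.
As $N$ is a power of $2$ and $\ad(Y_0)^2=\ad(Y_0^2)=(\tr Y_0)\ad(Y_0)$, the linear term of $\mu_\ep(y'^N)=1+\mu_\ep(Y)^N$ is
\[
\ad(Y_0)^{N-1}(Y_1)=(\tr Y_0)^{N-2}[Y_0,Y_1]\in\pp^{2N-2}.
\]
Together with \eqref{eq:ideals} and \eqref{eq:mu}, this shows that
\begin{equation}\label{eq:small}
h_0\in\pp^{2N+1}\quad\text{and}\quad h_1\in\pp^{2N-2}\qquad\text{for all }h\in J+J'.
\end{equation}
Since $4N-4\ge2N+1$, every $h\in J'^2$ has $h_2\in\pp^{2N+1}$.
Proposition~\ref{prop:cyclic} now gives
\begin{equation}\label{eq:tr2}
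\tr\rho_2\equiv\tr\rho_2'\pmod{\pp^{2N+1}}.
\end{equation}

\emph{Step 2: the second variation is a square.}
We have $\det\mu_\ep(r)=\Delta^2$, where
\[
\Delta=\det\mu_\ep(y)^{N/2}\prod_l\det\mu_\ep(s_l)=\Delta_0+\Delta_1\ep+\Delta_2\ep^2 .
\]
On the other hand, $\det\mu_\ep(r)=1+\tr\mu_\ep(\rho)+\det\mu_\ep(\rho)$.
By \eqref{eq:small}, the coefficient of $\ep^2$ in $\det\mu_\ep(\rho)$ lies in $\pp^{2N+1}$.
So $\tr\rho_2\equiv\Delta_1^2\pmod{\pp^{2N+1}}$.
The same holds for $r'$ and the analogous element $\Delta'$.
By \eqref{eq:tr2},
\begin{equation}\label{eq:Delta}
\Delta_1\equiv\Delta_1'\pmod{\pp^{N+1}}.
\end{equation}

\emph{Step 3: the two sides of \eqref{eq:Delta}.}
Put $\alpha_l=(s_l)_1(s_l)_0^{-1}$.
Since $N/2$ is even, $\Delta_1=\Delta_0\sum_l\tr\alpha_l$.
As $\mu(r)=1$, the element $\rho_1$ is the sum of $\mu(u)\alpha_l\mu(u)^{-1}$ over all occurrences $r=us_lv$ of letters in $r$.
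If $u$ has length $k$, then \eqref{eq:e} gives
\[
\tr\bigl(e\,\mu(u)\alpha_l\mu(u)^{-1}\bigr)=\tr((e+k)\alpha_l).
\]
The word $y$ has even length, so the $N$ copies of $y$ make equal contributions to $\tr(e\rho_1)$, and these cancel.
The two letters of $s_l^2$ together contribute $\tr\alpha_l$.
Hence
\[
\Delta_1=\Delta_0\tr(e\rho_1)\in\pp^{2N-3}\subset\pp^{N+1}.
\]
For the primed generators the definition of $\mu_\ep$ gives
\[
\Delta_1'=\Delta_0'\tr\bigl(\mu(S_i')\mu(s_i')^{-1}\bigr)=\Delta_0'\tr\bigl(\mu(s_i')^{-1}\bigr)=\Delta_0'\,\frac{\tr\mu(s_i')}{\det\mu(s_i')}.
\]
Since $\Delta_0'$ is a unit, the claim follows from \eqref{eq:Delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} for $d\ge3$]
Put $Y_0=\mu(y')-1$ and $\Theta=\prod_i\det\mu(s_i')$.
We compute modulo $\pp^{N+1}$.
Proposition~\ref{prop:trace} gives $\mu(s_i')^2\equiv\det\mu(s_i')$.
Also $Y_0^N=(\det Y_0+(\tr Y_0)Y_0)^{N/2}\equiv(\det Y_0)^{N/2}$.
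So \eqref{eq:mu} yields $(1+(\det Y_0)^{N/2})\Theta\equiv1$, and therefore
\[
\Delta_0'=\bigl(1+(\tr Y_0)^{N/2}+(\det Y_0)^{N/2}\bigr)\Theta\equiv1+(\tr Y_0)^{N/2}\pmod{\pp^{N+1}}.
\]
But $\Delta_0'^2=\det\mu(r')\equiv1\pmod{\pp^{2N+1}}$, so $\Delta_0'\equiv1\pmod{\pp^{N+1}}$.
It follows that $\tr Y_0\in\pp^3$.

We now compute $\tr Y_0$ directly.
By Proposition~\ref{prop:trace},
\[
\tr Y_0\equiv\sum_{i<l\le j'}\tr\bigl(\mu(S_i')\mu(S_l')\bigr)\pmod{\pp^3}.
\]
By \eqref{eq:linear}, a summand is congruent to $t$ if $c(S_i')\ne c(S_l')$, and to $0$ otherwise.
Since $c(\bar y')=1$ and $j'$ is even, each of the values $0$ and $1$ is taken by an odd number of the $c(S_i')$ with $i\le j'$.
Hence $\tr Y_0\equiv t\pmod{\pp^3}$, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:dictionary} we must decide when $\La_G[n]\cong\La_{G'}[n]$.

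Suppose first that $q\ne q'$.
Then $p^f$ is the smallest non-zero number among $q$ and $q'$.
If $2\le n<p^f$, then the two relations in Theorem~\ref{thm:labute}(1) agree modulo $I^{n+1}$, because $x_1^q=1+(x_1-1)^q$.
If $n\ge p^f$, then Lemma~\ref{lem:ab} distinguishes the algebras.

If $q=q'$, then $q=2$, since $G\not\cong G'$.
In this case $f$ is the smaller of the levels of $\Imm\theta$ and $\Imm\theta'$.
By Lemma~\ref{lem:pres} and Theorem~\ref{thm:lower}, both $\La_G[2N-1]$ and $\La_{G'}[2N-1]$ are isomorphic to $\La_{G(0)}[2N-1]$.
If both levels equal $f$, the groups are $G(d,f)$ and $G(2,f)$ with $d\ge4$.
If one group has larger level, Theorem~\ref{thm:lower} allows us to replace it by $G(0)$ without changing $\La[2N]$.
In either case Theorem~\ref{thm:upper} shows that $\La_G[2N]\not\cong\La_{G'}[2N]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
Clearly (3) implies (2).
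Statement (2) implies (1), since normalised cochains depend only on the completed group algebra.
If (1) holds, then $G'$ is a Demushkin group of the same rank as $G$.
So either both groups are $\Z/2$, or Theorem~\ref{thm:main} gives $G\cong G'$.
\end{proof}

\section{Pro-$p$ groups of elementary type}\label{sec:ET}

Let $p$ be any prime again.
We consider pairs $(G,\theta)$ of a pro-$p$ group and a character $\theta\colon G\to\Z_p^\times$.
The pairs of \emph{elementary type} form the smallest class with the following two properties \cite{MPQT}.
It contains the finitely generated free pro-$p$ groups with arbitrary $\theta$, and the Demushkin groups with their orientations, where $\Z/2$ has the non-trivial character.
It is closed under free pro-$p$ products and under the extensions $A\rtimes G_0$, where $A=\Z_p^m$, the group $G_0$ acts through $\theta$, and $\theta(A)=1$.

We fix $2\le n\le\infty$ and put $Q=Q(n)$ as in Section~\ref{sec:models}.
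\emph{If $p=2$ and $n<\infty$, we assume that all characters $\theta$ take values in $1+4\Z_2$.}
Put $G[n]=G/G_{(n+1)}$, where $G_{(n+1)}=G\cap(1+I^{n+1})$, and put $G[\infty]=G$.
Then $\theta$ modulo $Q$ factors through $G[n]$.
We call two pairs \emph{$n$-isomorphic} if there is an isomorphism $G[n]\to G'[n]$ compatible with the characters modulo $Q$.
This relation is preserved by both operations, since
\[
(G_1*G_2)[n]=(G_1[n]*G_2[n])[n],\qquad (A\rtimes G_0)[n]=\bigl((A/QA)\rtimes G_0[n]\bigr)[n].
\]

\subsection{Decomposition into blocks}

The results of this subsection concern only $V$ and $R$.
They are the counterpart of the known structure theory of Witt rings of elementary type \cite{Marshall}; we give the short proofs.

For $p=2$, define $w\in V^*$ by $\theta(g)\equiv(-1)^{w(\bar g)}\pmod4$.
For odd $p$, put $w=0$.
In a free product, $V$ and $R$ are the direct sums of the spaces for the factors.
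For $G=A\rtimes G_0$ we have $V=\bar A\oplus V_0$, and $R$ is spanned by $R_0$ and the tensors
\[
\{x,v\}=x\ot v-v\ot x+w(v)\,x\ot x\qquad(x\in\bar A,\ v\in V).
\]
Induction, starting from Theorem~\ref{thm:labute} and \eqref{eq:wu}, shows that $R$ consists of skew-symmetric tensors, and that for $p=2$
\begin{equation}\label{eq:wu2}
(\chi\ot\chi)(\omega)=(w\ot\chi)(\omega)\qquad(\chi\in V^*,\ \omega\in R).
\end{equation}

A \emph{block} is a pair of one of the following two kinds:
\begin{enumerate}
\item[(i)] $\Z/2$, or a Demushkin group of rank at least three;
\item[(ii)] $A\rtimes G_0$ with $A=\Z_p^m$ and $m\ge1$, where $G_0$ is $\Z_p$, or $\Z/2$ with $m\ge2$, or a Demushkin group of rank at least three, or a free product of two non-trivial pairs of elementary type that are not both $\Z/2$.
\end{enumerate}
Demushkin groups of rank two are blocks of the second kind, and $\Z_2\rtimes\Z/2=\Z/2*\Z/2$.
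By induction, every pair of elementary type is therefore a free product $F*G_1*\dots*G_l$ of a free group and blocks.

For $0\ne x\in\ker w$, the map $v\mapsto\{x,v\}$ has kernel $\F_px$.
So a block of the second kind has $\dim R\ge\dim V-1$.
It follows that the blocks with $\dim R=1$ are exactly the Demushkin groups with their orientations.

\begin{lemma}\label{lem:block}
Let $G$ be a block.
\begin{enumerate}
\item No non-zero $\chi\in V^*$ satisfies $(\chi\ot1)R=0$.
In particular, $R$ determines $w$.
\item There is no decomposition $V=V_1\oplus V_2$ with $V_1,V_2\ne0$ such that $R=R_1\oplus R_2$ with $R_i\subset V_i\ot V_i$.
\item If $G=A\rtimes G_0$ is of the second kind, then the set
\[
Z_G=\{x\in\ker w:\{x,v\}\in R\text{ for all }v\in V\}
\]
equals $V$ if $G_0=\Z_p$ and $w=0$, and equals $\bar A$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are clear if $R$ is spanned by one non-degenerate tensor.
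Otherwise $G=A\rtimes G_0$ has rank at least three.
Fix $0\ne x\in\bar A$.
If $\xi\in V^*$ has $\xi(x)=1$ and $(\chi\ot\xi)R=0$, then evaluation on $\{x,v\}$ gives $\chi=\chi(x)(\xi+w)$.
Varying $\xi$ proves the first claim of (1), and the second follows from \eqref{eq:wu2}.
In a decomposition as in (2), one summand, say $V_1^*$, contains such a $\xi$.
Then $V_2^*=\F_p(\xi+w)$.
Since $(\xi+w)(x)=1$, the same argument shows that $V_1^*$ is a line.
This contradicts $\dim V\ge3$.

For (3), the case $G_0=\Z_p$ with $w=0$ is clear.
In general $\bar A\subset Z_G$, and $Z_G$ projects into $Z_{G_0}$.
So it suffices to show that $Z_{G_0}=0$ in the other cases.
If $G_0$ is cyclic and $w\ne0$, then $w$ is injective on $V_0$.
If $G_0$ is a Demushkin group of rank at least three, then $\dim R_0<\dim V_0-1$, so $Z_{G_0}=0$.

Let $G_0=G_1*G_2$, and let $x=x_1+x_2\in Z_{G_0}$ with, say, $x_1\ne0$.
For $v\in V_2$, the component of $\{x,v\}$ in $V_1\ot V_2$ is $x_1\ot(v+w(v)x_2)$, and it must vanish.
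Hence $p=2$, $V_2=\F_2x_2$ and $w(x_2)=1$.
By symmetry $V_1=\F_2x_1$.
Now $\{x,x_2\}=x_1\ot x_1+x_2\ot x_2$ lies in $R_0$.
This forces $G_1=G_2=\Z/2$, which is excluded.
\end{proof}

\begin{lemma}\label{lem:unique}
For $G=F*G_1*\dots*G_l$ as above, the set of subspaces $V_{G_i}\subset V$ is determined by $R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}(1), the space $V^+=\bigoplus_iV_{G_i}$ is the span of the contractions of the tensors in $R$.
Suppose that $(V,R)$ arises from two such decompositions.
Let $\kappa$ and $\kappa'$ be the projections of $V^+$ onto a summand of the first and of the second.
For $\omega\in R$ we have $(\kappa\ot1)\omega=(1\ot\kappa)\omega\in R$, and likewise for $\kappa'$.
Hence
\[
(\kappa\kappa'\ot1)\omega=(\kappa\ot\kappa')\omega=(1\ot\kappa')(\kappa\ot1)\omega=(\kappa'\kappa\ot1)\omega .
\]
So $\kappa$ and $\kappa'$ commute, and the two decompositions of $(V^+,R)$ have a common refinement.
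By Lemma~\ref{lem:block}(2) they coincide.
\end{proof}

\subsection{Recovering the image of the orientation at $p=2$}

\begin{lemma}\label{lem:image}
Let $p=2$, and let $G=A\rtimes G_0$ and $G'=A'\rtimes G_0'$ with $A\ne0$ and $w\ne0$.
Suppose that $\phi\colon\La_G\to\La_{G'}$ is an isomorphism whose linear part carries $\bar A$ onto $\bar A'$ and $w$ to $w'$.
Then $\Imm\theta=\Imm\theta'$.
\end{lemma}

\begin{proof}
Put $C=\Imm\theta$ and $C'=\Imm\theta'$, and choose $x\in A\setminus2A$.
A suitable projection $A'\to\Z_2$, together with $\theta'$, gives a homomorphism $G'\to\Z_2\rtimes C'$ that sends $\phi(\bar x)$ to the class of the generator of $\Z_2$.
For each $\lambda\in C$ with $\lambda\equiv3\pmod4$, the element $x$ and some $g\in G_0$ with $\theta(g)=\lambda$ give a homomorphism $\Gamma_\lambda\to G$.
Composing, we obtain
\[
\psi_\lambda\colon\La_{\Gamma_\lambda}\to\La_{\Z_2\rtimes C'} .
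\]
It sends $\bar x$ to the class of the generator of $\Z_2$, and $\bar g$ to a class on which $w'$ is non-zero.

Suppose that the level $f$ of $C$ is smaller than that of $C'$, and put $N=2^f$.
Then $C'\subset U_{f+1}^\pm$.
In $1+\pp$ consider $x_0=\sigma_0\sigma_1$ and $u=1+t^{N-1}E_0$.
The involution $\sigma_0$ inverts $x_0$ and commutes with $u$.
Since $x_0\equiv1+\pi\pmod{\pp^2}$ and $[E_0,\pi]=t$, we have
\[
ux_0u^{-1}\equiv x_0+t^N\equiv x_0^{1+2N}\pmod{\pp^{2N+1}}.
\]
So there is a homomorphism $\Z_2\rtimes U_{f+1}^\pm\to(1+\pp)/(1+\pp^{2N+1})$ that sends the generator of $\Z_2$ to $x_0$, the unit $-1$ to $\sigma_0$, and the unit $1+2N$ to $u$.
Composing with $\psi_\lambda$ for some $\lambda$ with $v_2(\lambda+1)=f$ contradicts Lemma~\ref{lem:dihedral}.
By symmetry, $C$ and $C'$ have the same level $f$.

If $C\ne C'$, we may now assume that $C=U_f^\pm$ and $C'=U_f^-$ with $f<\infty$.
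Then $\Z_2\rtimes C'=\Gamma_{-1+N}$, and $\psi_{-1}\colon\La_{\Gamma_{-1}}\to\La_{\Gamma_{-1+N}}$ is surjective.
The two algebras have isomorphic associated graded algebras, so $\psi_{-1}$ is an isomorphism.
This contradicts Theorem~\ref{thm:upper}.
\end{proof}

\subsection{Reconstruction of the group}

\begin{proposition}\label{prop:recon}
Let $(G,\theta)$ and $(G',\theta')$ be of elementary type, and let $\phi\colon\La_G[n]\to\La_{G'}[n]$ be an isomorphism.
\begin{enumerate}
\item If both pairs are blocks, then they are $n$-isomorphic.
\item In general $G[n]\cong G'[n]$.
If $\Imm\theta$ and $\Imm\theta'$ agree modulo $Q$, then the pairs are $n$-isomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following observation.
Let $H$ and $H'$ be retracts of $G$ and $G'$.
Then $\phi$ and $\phi^{-1}$ induce homomorphisms between $\La_H[n]$ and $\La_{H'}[n]$ in both directions.
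If both have surjective linear part, then both are surjective.
Comparing the dimensions of the finite truncations, we see that they are isomorphisms.

We argue by induction on the rank, proving first (1) and then (2) in each rank.

\emph{Proof of (1).}
If $\dim R=1$, both pairs are Demushkin groups with their orientations.
For $n=\infty$ we apply Corollary~\ref{cor:rigid}.
For finite $n$ we have $q,q'\ne2$, and Lemma~\ref{lem:ab} gives $q\equiv q'\pmod Q$.
The presentations in Theorem~\ref{thm:labute}(1) then give an $n$-isomorphism.

Otherwise $G=A\rtimes G_0$ and $G'=A'\rtimes G_0'$ are of the second kind.
By Lemma~\ref{lem:block}, $\phi$ carries $w$ to $w'$ and $Z_G$ to $Z_{G'}$.
If $Z_G=V$, then $G_0=G_0'=\Z_p$.
If not, then $\phi(\bar A)=\bar A'$, and the observation applies to $G_0$ and $G_0'$.
In both cases $\La_{G_0}[n]\cong\La_{G_0'}[n]$, and $A$ and $A'$ have the same rank $m$.
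By (2) for $G_0$, it remains to show that $\Imm\theta$ and $\Imm\theta'$ agree modulo $Q$.

If $w\ne0$, then $n=\infty$ and this is Lemma~\ref{lem:image}.
If $w=0$, write $\Imm\theta=1+q_0\Z_p$.
Then $G^{\mathrm{ab}}=(\Z_p/q_0)^m\times G_0^{\mathrm{ab}}$, and similarly for $G'$.
Lemma~\ref{lem:ab}, applied to $G$ and to $G_0$, determines the ideal $(q_0,Q)$, as required.

\emph{Proof of (2).}
Write $G=F*K$ and $G'=F'*K'$, where $K=G_1*\dots*G_l$ and $K'$ are free products of blocks.
By Lemma~\ref{lem:unique} we can number the blocks so that $\phi(V_{G_i})=V_{G_i'}$.
By the observation and (1), the pairs $G_i$ and $G_i'$ are $n$-isomorphic, and hence so are $K$ and $K'$.
The groups $F$ and $F'$ have the same rank, so $G[n]\cong G'[n]$.

Now suppose that $\theta$ and $\theta'$ have the same image $C$ modulo $Q$.
Let $C_0$ be the common image of $K$ and $K'$, and let $\{x_i'\}$ be a basis of $F'$.
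Both $F$ and $F'$ map onto $C/C_0$.
By Gasch\"utz's lemma \cite[Lemma 17.7.2]{FJ}, the generators $\theta'(x_i')$ of $C/C_0$ lift to a basis $\{x_i\}$ of $F$.
Choose $k_i\in K$ with $\theta(x_ik_i)\equiv\theta'(x_i')\pmod Q$.
The elements $x_ik_i$ form a basis of another free factor of $G$ complementary to $K$.
Hence the pairs are $n$-isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ET}]
Part (1) follows from \eqref{eq:bar} and Proposition~\ref{prop:recon} with $n=\infty$.
For part (2), Proposition~\ref{prop:dictionary} shows that $A_n$-equivalence means $\La_G[n]\cong\La_{G'}[n]$.
This implies $G[n]\cong G'[n]$ by Proposition~\ref{prop:recon}.
The converse holds because $\La_G[n]=\La_{G[n]}[n]$.
\end{proof}

\end{document}
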